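# Largest gap of a topological superfluid on a square optical lattice: A power law from next-nearest-neighbor hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the excitation gap of a topological superfluid can be in the mean-field theory of an attractive Fermi gas on a square lattice with a non-Abelian gauge field. The attraction $g$ is weak compared with the nearest-neighbor hopping $t$, while the gauge field, next-nearest-neighbor hopping $t'$, chemical potential and Zeeman field are free. We prove that the largest topological gap is of order $(g^2/t)\ln^2(t/g)$, rather than exponentially small. It is reached at $t'=t/2$ by a ground state with Chern number one, whose order parameter we obtain to leading order. We also show that the possible Chern numbers are exactly $-4,\dots,3$, and that each nonzero value occurs in a ground state with a gap of order at least $g^2/t$.

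## I. INTRODUCTION

A two-dimensional Fermi gas with $s$-wave attraction can become a topological superfluid (SF) when spin-orbit coupling (SOC) is combined with a Zeeman field [1,2]. On a square optical lattice the SOC can be supplied by a non-Abelian gauge field, and nearest-neighbor (NN) hopping then gives Chern numbers $|C|\le2$ [3,4]. Iskin [5] added next-nearest-neighbor (NNN) hopping, which is tunable in shaken lattices. He located the gap closings, computed the jumps of $C$ across them, and mapped the mean-field phase diagrams numerically. The order parameter $\Delta$ in these diagrams follows the peaks of the density of states (DoS).

These phases are protected by the excitation gap $G$, which at weak attraction is normally exponentially small. Stanescu, Tewari and Scarola [6] maximized $G$ numerically in the NN model and found about $g/8$, but with a hopping smaller than $g$. For $g\ll t$, a known remedy is a singular DoS. Extended and higher-order van Hove singularities turn the BCS exponential into a power of $g$ [7,8], and without SOC the $t$–$t'$ band is flat along two lines at $|t'|=t/2$ [9]. It is not evident that a topological SF can benefit from this. It needs a Zeeman field $h>\Delta$, which breaks pairs unless SOC protects them, and SOC deforms the flat lines.

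Here we solve this optimization problem, up to constant factors, over the whole model of Ref. [5]. The gauge parameters range over $0\le\alpha,\beta\le\pi/2$. As in that work, $\Delta$ is uniform, and by a ground state we mean a global minimizer of the thermodynamic potential with respect to $\Delta$. We prove that there are absolute constants $m_1,m_2>0$ such that the following hold for all sufficiently small $g/t$.

*(i)* For all $\alpha,\beta,t',\mu,h$, every solution of the gap equation obeys
$$\Delta\le m_2\,\frac{g^2}{t}\ln^2\frac tg .\tag{1}$$
If it is gapped with $C\ne0$, then $G\le2\Delta$.

*(ii)* For $t'=t/2$ and explicit $g$-dependent values of $\alpha=\beta$, $\mu$ and $h$, every ground state has $C=1$ and
$$\Delta=\left[\frac{\Gamma(1/4)^4}{32\pi^5}+o(1)\right]\frac{g^2}{t}\ln^2\frac tg,\qquad G\ge m_1\frac{g^2}{t}\ln^2\frac tg .\tag{2}$$

*(iii)* Every gapped state has $-4\le C\le3$. Each of the seven nonzero values is realized by a ground state with $G\ge m_1g^2/t$.

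Thus the optimal power of $g$ is two in every topological phase, and the overall optimum is sharp including its logarithms. We are not aware of an earlier bound of type (1), or of a power-law topological gap in this model.

Section II sets up the mean-field theory, and Sec. III determines the possible Chern numbers. Section IV proves the upper bound. Section V constructs the states in *(ii)* and *(iii)* and examines nonuniform pairing. Section VI contains a summary and open questions.

## II. MEAN-FIELD THEORY

### A. Model Hamiltonian

The single-particle Hamiltonian of Ref. [5] is $\xi-h\sigma_z+S^x\sigma_x+S^y\sigma_y$. With $x=\cos k_x$ and $y=\cos k_y$,
$$\xi=-(\mu+ax+by+cxy),\quad S^x=-(p+qx)\sin k_y,\quad S^y=(p'+q'y)\sin k_x .\tag{3}$$
Setting $t_1=2t>0$, $t_2=4t'$ and $\gamma=\sqrt{\alpha^2+\beta^2}$, the coefficients are
$$\begin{gathered}a=t_1\cos\alpha,\quad b=t_1\cos\beta,\quad c=t_2\cos\gamma,\\ p=t_1\sin\beta,\quad p'=t_1\sin\alpha,\quad q=t_2\beta\frac{\sin\gamma}{\gamma},\quad q'=t_2\alpha\frac{\sin\gamma}{\gamma}.\end{gathered}$$
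Note that $c^2+q^2+q'^2=t_2^2$. We write $S=|(S^x,S^y)|$ and denote zone averages by $\langle\cdot\rangle$. The sign $\lesssim$ means inequality up to a constant factor.

### B. Gap Equation

For $\Delta\ge0$, the quasiparticle energies are [5]
$$E_\pm^2=\xi^2+\Delta^2+h^2+S^2\pm2\sqrt{(\xi^2+\Delta^2)h^2+\xi^2S^2},$$
and $G=\min_{\bf k}E_-$. Their product $Q$ and sum $W$ are
$$Q=\sqrt{\Phi^2+4\Delta^2S^2},\qquad W=\sqrt{2(\xi^2+\Delta^2+h^2+S^2+Q)},\tag{4}$$
where
$$\Phi=\xi^2+\Delta^2-h^2-S^2 .$$
Since $Q\ge|\Phi|$, we have $W\ge2\max(|\xi|,\Delta,S)$.

The zero-temperature potential per site is $\Omega=\Delta^2/g+\langle\xi-W/2\rangle$. Therefore $d\Omega/d\Delta^2=1/g-I(\Delta)$, where
$$I=\langle K\rangle,\qquad K=\frac1{2W}\left(1+\frac{\Phi+2S^2}{Q}\right).\tag{5}$$
The gap equation is $gI=1$. From Eq. (4),
$$\frac{S^2}{WQ}\le K\le\frac1W+\frac{S}{2Q}\le\frac3{4\Delta}.\tag{6}$$

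### C. Pairing Instability

Let $\alpha,\beta>0$, and suppose that one of the bands $\xi\pm\sqrt{h^2+S^2}$ is partially filled. It then changes sign on the square $(0,\pi)^2$, where $S$ has at most one zero. Hence $\Phi|_{\Delta=0}$ vanishes at some point with $S\ne0$.

In two dimensions, the reciprocal modulus of a smooth function is not integrable near a zero. By Eq. (6) and Fatou's lemma, $I\to\infty$ as $\Delta\to0$. A normal metal is therefore never a ground state, at any $g>0$. This is the lattice form of an observation in Ref. [10]; see also Ref. [6]. In particular, the normal fingers of Ref. [5], defined there by $\Delta<10^{-3}t$, do not represent normal metallic ground states. What varies across the phase diagram is the size of the gap.

## III. TOPOLOGICAL SUPERFLUIDS

A small change of parameters does not alter the Chern number of a gapped state. We may thus assume $\alpha,\beta,\Delta>0$, $|q|\ne p$ and $|q'|\ne p'$. Then $S$ vanishes at the four points $x,y=\pm1$. If $|q|>p$ and $|q'|>p'$, it also vanishes at the four points ${\bf k}_5$ with $x=-p/q$ and $y=-p'/q'$.

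At $h=0$, time reversal gives $C=0$. As $h$ grows at fixed $\Delta$, the gap closes at a zero ${\bf k}_0$ of $S$ when $\Phi({\bf k}_0)=0$. There $C$ jumps by $\chi({\bf k}_0)=\operatorname{sgn}\det[\partial(S^x,S^y)/\partial(k_x,k_y)]$, in the orientation of Ref. [5], which uses Bellissard's formula [11]. Summing the jumps,
$$C=\sum_{{\bf k}_0:\ \xi^2({\bf k}_0)+\Delta^2<h^2}\chi({\bf k}_0).\tag{7}$$
Equation (3) gives $\chi=\operatorname{sgn}[xy(p+qx)(p'+q'y)]$ at $x,y=\pm1$, and $\chi=-1$ at each ${\bf k}_5$.

If ${\bf k}_5$ is absent, two of the four signs are positive and two are negative, so $|C|\le2$. If it is present, all four are positive. Then $C=n$ or $n-4$, where $n$ counts the points $x,y=\pm1$ that enter Eq. (7). Because $\xi$ is affine in each of $x$ and $y$, $\xi({\bf k}_5)$ is a convex combination of its values at these four points. Hence $n=4$ forces ${\bf k}_5$ into the sum, and $C=4$ is impossible. This proves $-4\le C\le3$.

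The signs $\chi$ add up to zero, so $C=0$ whenever $\Phi$ has no zero. A state with $C\neq0$ therefore has a point where $\Phi=0$. At that point $E_-=2\Delta S/E_+$ and $E_+\ge W/2\ge S$, so $G\le2\Delta$.

## IV. UPPER BOUND ON THE GAP

We must bound the DoS uniformly in all parameters, including near the flat lines, where several small scales compete. We first show that the coefficients of $\Phi$ cannot all be too small. We then convert this into a bound on phase space. In this section $t_0=(t_1^2+t_2^2)^{1/2}=1$, and all implied constants are absolute.

### A. Coefficients of $\Phi$

Divide the zone into four regions by writing $x=s_1(X-1)$ and $y=s_2(Y-1)$, with $s_{1,2}=\pm1$ and $0\le X,Y\le1$. Then
$$\begin{aligned}-\xi&=e_0+AX+BY+\tilde cXY,\\ S^2&=Y(2-Y)(u+\tilde qX)^2+X(2-X)(v+\tilde q'Y)^2.\end{aligned}\tag{8}$$
Here $e_0$ is $\mu$ plus a constant, $\tilde c=s_1s_2c$, $\tilde q=s_1q$, $\tilde q'=s_2q'$, and
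$$A=s_1(a-s_2c),\quad B=s_2(b-s_1c),\quad u=p-s_1q,\quad v=p'-s_2q'.$$
Thus $\Phi=\sum_{i,j=0}^2f_{ij}X^iY^j$, with
$$\begin{aligned}
f_{10}&=2e_0A-2v^2,& f_{01}&=2e_0B-2u^2,\\
f_{20}&=A^2+v^2,& f_{02}&=B^2+u^2,\\
f_{21}&=2A\tilde c+2v\tilde q'-2q^2,& f_{12}&=2B\tilde c+2u\tilde q-2q'^2,\\
f_{11}&=2e_0\tilde c+2AB-4u\tilde q-4v\tilde q',& f_{22}&=t_2^2 .
\end{aligned}$$
Only $f_{00}$ depends on $h$ and $\Delta$, and we will not use it.

For a polynomial $P$, let $\|P\|$ be the function of $X,Y$ obtained by replacing each coefficient by its modulus. We claim that
$$\|\Phi\|\gtrsim XY\,S .\tag{9}$$
The proof has three cases.

*(a) $|t_2|\le1/2$.* The vector $(b,p)$ has length $t_1\ge\sqrt3/2$, and $(c,q)$ has length at most $1/2$. So $f_{02}\ge1/9$, and likewise $f_{20}\ge1/9$. Hence $\|\Phi\|\gtrsim X^2+Y^2\gtrsim XYS$.

In the other two cases $|t_2|>1/2$, so $|q|$ is comparable to $\beta$ and $|q'|$ to $\alpha$. We have
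$$(|A|+|v|)X^2Y\lesssim f_{20}X^2+f_{22}X^2Y^2\le\|\Phi\|.$$
The formula for $f_{21}$ then gives $q^2X^2Y\lesssim\|\Phi\|$. The same holds with $X$ and $Y$ exchanged. With $\hat A=|A|+\beta^2$ and $\hat B=|B|+\alpha^2$, it follows that
$$\|\Phi\|\gtrsim X^2Y^2+\hat AX^2Y+\hat BXY^2 .\tag{10}$$

*(b) $f_{20}$ or $f_{02}$ is bounded away from zero.* Suppose it is $f_{20}$, so that $X^2\lesssim\|\Phi\|$. Since $S\lesssim|u|+X+\alpha\sqrt X$,
$$XYS\lesssim X^2+u^2Y^2+\alpha^2XY^2\lesssim\|\Phi\| .$$

*(c) The remaining case.* If Eq. (9) failed, there would be a sequence of parameters and points along which $\|\Phi\|/(XYS)\to0$. By (a) and (b), $f_{20},f_{02}\to0$. Pass to a subsequence on which $\alpha,\beta,t_1,t_2$ converge and $s_{1,2}$ are fixed.

In the limit, $(b,p)=s_1(c,q)$ and $(a,p')=s_2(c,q')$. Comparing lengths gives $\alpha=\beta$. If $\beta>0$, comparing directions gives $\beta\cot\beta=\gamma\cot\gamma$. This is impossible, because $z\cot z$ decreases strictly on $(0,\pi)$. So $\alpha,\beta\to0$ and $s_1=s_2$.

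The map $({\bf k},t',\mu)\to({\bf k}+(\pi,\pi),-t',-\mu)$ preserves $\Phi$ and $S$. We may therefore take $s_1=s_2=1$, and rescale by a bounded factor so that $t_2=1$. Then $c$ and $\sin\gamma/\gamma$ tend to $1$. The identity
$$u=B\tan\beta+\beta c\left(\frac{\tan\beta}{\beta}-\frac{\tan\gamma}{\gamma}\right)\tag{11}$$
gives $u=\beta[B-\alpha^2/3+o(\hat B)]$. Similarly, $v=\alpha[A-\beta^2/3+o(\hat A)]$.

We next show that $\|\Phi\|\gtrsim\hat A\hat BXY$ along the sequence. Suppose instead that $\|\Phi\|=o(\hat A\hat BXY)$ on a subsequence. By Eq. (10) and the arithmetic-geometric mean inequality, $\|\Phi\|/(XY)$ dominates each of
$$|AB|,\qquad|f_{11}|,\qquad(\hat A|f_{01}|)^{1/2},\qquad(\hat B|f_{10}|)^{1/2},$$
so all four are $o(\hat A\hat B)$. The condition on $f_{11}$ makes $e_0/(\hat A\hat B)$ bounded.

On a further subsequence, let $A_*,B_*,e_*$ be the limits of $A/\hat A$, $B/\hat B$ and $e_0/(\hat A\hat B)$. Put
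$$b_*=1-|A_*|,\quad a_*=1-|B_*|,\quad U=B_*-a_*/3,\quad V=A_*-b_*/3 .$$
The four conditions become
$$A_*B_*=0,\qquad e_*=2b_*U+2a_*V,\qquad e_*B_*=b_*U^2,\qquad e_*A_*=a_*V^2 .$$
By symmetry take $B_*=0$. Then $a_*=1$ and $U=-1/3$, so the third equation gives $b_*=0$. Thus $V=A_*=\pm1$. The second equation now gives $e_*A_*=2$, while the fourth gives $e_*A_*=1$. This is a contradiction.

Finally, $XYS$ is bounded by a constant times the sum of
$$\beta\hat BXY^{3/2}\le(\hat A\hat BXY\cdot\hat BXY^2)^{1/2},\qquad\beta X^2Y^{3/2}\le(\hat AX^2Y\cdot X^2Y^2)^{1/2}$$
and their mirror images. Each is $\lesssim\|\Phi\|$. This contradicts the choice of the sequence and proves Eq. (9).

### B. Density of Low-Energy States

We need a weighted sublevel-set estimate, of a kind familiar in harmonic analysis [12]. Let $P\not\equiv0$ have degree at most two in each variable, and let $0<\eta\le1/2$. Then
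$$\iint_{XY|P|\le\eta\|P\|}\frac{dX\,dY}{\sqrt{XY}}\lesssim\sqrt\eta\,\ln\frac1\eta ,\tag{12}$$
where the integral is restricted to the unit square.

To prove this, put $d(X,\rho)=|X-\rho|/(X+\rho)$. Factorizing a nonzero one-variable polynomial of degree at most two shows that
$$\Big|\sum_i p_iX^i\Big|\ge\min_\rho d(X,\rho)^2\sum_i|p_i|X^i ,\tag{13}$$
where $\rho$ runs over zero and the moduli of the roots.

Write $P=\sum_iP_i(Y)X^i$. Applying Eq. (13) to each nonzero $P_i$ gives $\theta^2\|P\|\le\sum_i|P_i(Y)|X^i$. Here $\theta=\min_rd(Y,r)$, and $r$ runs over at most seven nonnegative numbers.

Now fix $Y$ with $\theta>0$ and apply Eq. (13) in $X$. On the integration domain, $d(X,\rho)\le\zeta/\sqrt X$ for one of at most three values of $\rho$, where $\zeta=\sqrt{\eta/Y}/\theta$. There are two possibilities. Either $\sqrt X\le2\zeta$, or else $\rho\le3X$ and
$$|\sqrt X-\sqrt\rho|\le(\sqrt X+\sqrt\rho)\,d(X,\rho)\le3\zeta .$$
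The slice therefore has length $\lesssim\min(1,\zeta)$ in the variable $\sqrt X$. Moreover,
$$\zeta\le\sqrt\eta\left(\frac1{\sqrt Y}+\max_r\frac2{|\sqrt Y-\sqrt r|}\right).$$
Integrating $\min(1,\zeta)$ over $\sqrt Y\in[0,1]$ proves Eq. (12).

Since $dk_xdk_y\le dX\,dY/\sqrt{XY}$, Eqs. (9) and (12) show that the set $\{|\Phi|\le\eta S\}$ has area $\lesssim\sqrt\eta\ln(1/\eta)$.

The same bound holds for the set $\{\max(|\xi|,S)\le\eta\}$. Indeed, $a^2+p'^2+c^2+q^2+q'^2=1$, so one of the three polynomials
$$\xi,\qquad Y(2-Y)(u+\tilde qX),\qquad X(2-X)(v+\tilde q'Y)$$
satisfies $\|P\|\gtrsim XY$. Each also satisfies $|P|\le\max(|\xi|,S)$, so Eq. (12) applies.

### C. Order Parameter

By Eq. (6),
$$2K\le\frac1{\max(|\xi|,S,\Delta)}+\frac1{\max(|\Phi|/S,\Delta)} .$$
For any $f\ge0$, the average $\langle1/\max(f,\Delta)\rangle$ equals $\int_\Delta^\infty\eta^{-2}\langle 1_{f\le\eta}\rangle\,d\eta$. The two area bounds therefore give
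$$I(\Delta)\lesssim\Delta^{-1/2}\ln(1/\Delta),\qquad\Delta\le1/2 .\tag{14}$$

A solution of $gI=1$ has $\Delta\le3g/4$ by Eq. (6). If $\Delta\ge g^2$, Eq. (14) then gives $\sqrt\Delta\lesssim g\ln(1/g)$. Restoring units, $\Delta\lesssim(g^2/t_0)\ln^2(t_0/g)$ in all cases. The right side decreases with $t_0$ for small $g$, and $t_0\ge2t$. This proves Eq. (1).

## V. OPTIMAL SUPERFLUIDS

### A. Scaling Near the Zone Corner

We now set $2t=1$ and $\varepsilon=\alpha^2\ll1$. Equation (8) with $s_1=s_2=1$ holds on the whole zone, $0\le X,Y\le2$. We consider two lattices.

- **Lattice I** has $\beta=\alpha$ and $t'=t/2$. Then $A/\varepsilon=B/\varepsilon=1/2+O(\varepsilon)$, and $u/\alpha^3=v/\alpha^3=1/6+O(\varepsilon)$. The points ${\bf k}_5$ are absent.
- **Lattice II** has $A=-\varepsilon^2/18$ and $B=-\varepsilon^2/9$. This is arranged by choosing $\cos\beta=\cos\alpha+B-A$ and $t_2=(\cos\alpha-A)/\cos\gamma$. By Eq. (11), $u/\alpha^3$ and $v/\alpha^3$ equal $-1/3+O(\varepsilon)$. The points ${\bf k}_5$ are present.

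In both lattices, $c$, $q/\alpha$ and $q'/\alpha$ equal $1+O(\varepsilon)$.

We measure energies in units of $\varepsilon^2$ and mark them with a bar, so that $\bar\Delta=\Delta/\varepsilon^2$, $\bar\Phi=\Phi/\varepsilon^4$, $\bar K=\varepsilon^2K$, and so on. We also put
$$\bar X=X/\varepsilon=\kappa^2/2,\qquad\bar Y=Y/\varepsilon=\lambda^2/2,\qquad w=-\xi/\varepsilon^2 .$$
The numbers $\bar h$ and $e=e_0/\varepsilon^2$ are held fixed through the choice of $h$ and $\mu$. Implied constants may depend on them and on fixed positive bounds for $\bar\Delta$. Equation (8) becomes
$$\begin{aligned}w&=e+\frac A\varepsilon\bar X+\frac B\varepsilon\bar Y+c\bar X\bar Y,\\
\bar S^2&=\bar Y(2-\varepsilon\bar Y)\Big(\frac u{\alpha^3}+\frac q\alpha\bar X\Big)^2+\bar X(2-\varepsilon\bar X)\Big(\frac v{\alpha^3}+\frac{q'}\alpha\bar Y\Big)^2,\end{aligned}\tag{15}$$
and
$$\varepsilon I=\frac1{\pi^2}\int_0^{2/\alpha}\!\!\int_0^{2/\alpha}\frac{\bar K\,d\kappa\,d\lambda}{\sqrt{(1-\varepsilon\kappa^2/4)(1-\varepsilon\lambda^2/4)}} .\tag{16}$$

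Let $D=|w|-\bar S$. Uniformly for $\bar\Delta$ above any fixed positive number,
$$\bar K\lesssim\frac1{1+|D|}.\tag{17}$$
For $|D|\le2\bar h+1$, this follows from Eq. (6). For larger $|D|$, we have $\bar W\ge2|D|$, and it remains to bound $\bar S/\bar Q$. If $\bar\Delta\ge|D|/2$, then $\bar S/\bar Q\le1/|D|$. Otherwise $|\bar\Phi|\ge|D|(|w|+\bar S)/2$, so $\bar S/\bar Q\le2/|D|$.

Consider the half $\kappa\le\lambda$ of Eq. (16); the other half is treated identically. Fix large constants $L\ge\kappa_1$. The region $\lambda\le L$ contributes $O(1)$. For $\kappa\ge\kappa_1$ we have $w\ge\bar X\bar Y/2$ and $\bar S\lesssim\bar X^{1/2}\bar Y$, so $D\gtrsim\kappa^2\lambda^2$. This region also contributes $O(1)$.

Only the strip $\kappa\le\kappa_1$, $\lambda\ge L$ remains. Since $\varepsilon\bar Y\le2$, Eq. (15) gives there
$$w=(\kappa^2/2+b_0)\bar Y+O(1),\qquad\kappa\bar Y-O(1)\le\bar S\le\kappa\bar Y+O(\bar Y^{1/2}),\tag{18}$$
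with $b_0=1/2$ for lattice I and $b_0=0$ for lattice II. For $\kappa\ge1/4$, the second estimate improves to $\bar S=\kappa\bar Y+O(1)$.

### B. Excitation Gap

At the zeros of $S$, the values of $w$ that stay finite as $\varepsilon\to0$ are as follows.

| Lattice | Limiting values of $w$ | Total $\chi$ at each value |
|---|---|---|
| I | $e$ | $+1$ |
| II | $e-\frac29,\ \ e-\frac19,\ \ e,\ \ e+\frac19$ | $+1,\ +1,\ +1,\ -4$ |

Suppose that $\bar\Delta$ stays in a compact subset of $(0,\infty)$, and that $w^2+\bar\Delta^2-\bar h^2$ stays away from zero at the listed values. We claim that
$$G\gtrsim\varepsilon^2 .\tag{19}$$

We have $E_-\ge Q/W$ and $\bar W\lesssim1+|w|+\bar S$. If Eq. (19) failed, Eq. (4) would give a sequence along which both $\bar S$ and $\bar\Phi$ are $o(1+|w|+\bar S)$. This forces $w$ to be bounded and $\bar S,\bar\Phi\to0$.

Both terms of $\bar S^2$ in Eq. (15) must then tend to zero. On a subsequence, either $(\bar X,\bar Y)\to(1/3,1/3)$ in lattice II, or each coordinate approaches an end of $[0,2/\varepsilon]$. They cannot both approach $2/\varepsilon$, since $w$ is bounded. If $\bar X\to0$ and $\varepsilon\bar Y\to2$, then $\bar X\bar Y^2\to0$, so the term $c\bar X\bar Y$ in $w$ drops out. The mirror case is the same. In every case $w$ tends to a listed value, which contradicts $\bar\Phi\to0$.

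### C. Chern Number One

In lattice I, Eq. (18) gives $D=\bar Y(\kappa-1)^2/2+O(1)$ for $\kappa\ge1/4$, and $D\gtrsim\bar Y$ for $\kappa\le1/4$. Thus SOC moves the flat line of the $t'=t/2$ band from $\kappa=0$ to $\kappa=1$, but keeps it flat to order $\varepsilon^2$. On the shifted line $\bar S\simeq\bar Y\gg\bar h$, so pairs there are protected from the Zeeman field.

Put $z=\bar Y^{1/2}(\kappa-1)$. By Eq. (17), $\bar K\lesssim1/(1+z^2)$ on the strip, so the integral over $\kappa$ is $O(1/\lambda)$.

To find its coefficient, let $\bar Y\to\infty$ and $\varepsilon\bar Y\to0$ at fixed $z$. Equation (15) gives
$$w=\tfrac12(\kappa^2+1)\bar Y+e+\tfrac14+o(1),\qquad\bar S=\kappa\bar Y+\tfrac{11}{18}+o(1).$$
We choose $e=13/36$, so that $D\to z^2/2$. Then $\bar\Phi/\bar Y\to z^2$, $\bar S/\bar Y\to1$ and $\bar W/\bar Y\to2$. Equation (5) yields
$$\bar K\to\frac1{2\sqrt{z^4+4\bar\Delta^2}} .$$
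By dominated convergence,
$$\int_0^{\kappa_1}\bar K\,d\kappa=\frac{\Theta+o(1)}{2\lambda\sqrt{\bar\Delta}},\qquad\Theta=\int_{-\infty}^\infty\frac{dz}{\sqrt{1+z^4}}=\frac{\Gamma(1/4)^2}{2\sqrt\pi}.$$
We use this for $L'\le\lambda\le1/(L'\alpha)$, with $L'\to\infty$ slowly. The two remaining ranges of $\lambda$ contribute $O(\ln L')$. Including both halves of Eq. (16), we obtain, for each fixed $\bar\Delta>0$ and $\bar h\ge0$,
$$\varepsilon I=\frac{\Theta+o(1)}{\pi^2\sqrt{\bar\Delta}}\ln\frac1\alpha .\tag{20}$$

We now fix the parameters:
$$\varepsilon=\alpha^2=\frac{\Theta\,g\ln(1/g)}{\sqrt2\,\pi^2},\qquad h=\alpha^4,\qquad\mu=2\cos\alpha-\cos(\sqrt2\alpha)+\frac{13}{36}\alpha^4 .\tag{21}$$
Equation (20) becomes $gI\to(2\bar\Delta)^{-1/2}$. Equation (14) supplies the integrable majorant $gI\lesssim\bar\Delta^{-1/2}(1+|\ln\bar\Delta|)$. Integrating $d\Omega/d\Delta^2$ therefore gives, uniformly on bounded intervals of $\bar\Delta$,
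$$\frac g{\varepsilon^4}\,[\Omega(\Delta)-\Omega(0)]\to\bar\Delta^2-\frac{2\sqrt2}3\bar\Delta^{3/2}.\tag{22}$$
The limit has a unique minimum, equal to $-1/12$, at $\bar\Delta=1/2$. By Eq. (1), all ground states have bounded $\bar\Delta$. Hence they all satisfy $\bar\Delta\to1/2$. Restoring units in $\Delta\simeq\varepsilon^2/2$ gives the first part of Eq. (2).

Since $(13/36)^2+(1/2)^2<1=\bar h^2$, the zone corner enters Eq. (7), and no other point does. So $C=1$. Equation (19) gives the second part of Eq. (2), which completes the proof of *(ii)*.

### D. The Other Chern Numbers

In lattice II, choose $e$ and $\bar h$ so that the interval $|w|<\bar h$ contains any prescribed run of consecutive values from the table, with no listed value at an endpoint. The sums of $\chi$ over such runs are $1,2,3,-4,-3,-2,-1$. Fix $\bar\Delta_1>0$ so small that $w^2+\bar\Delta^2-\bar h^2$ keeps a strict sign at each listed value for $0\le\bar\Delta\le\bar\Delta_1$.

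On the strip, Eq. (18) gives
$$|D|\ge\tfrac12\bar Y\min(\kappa,|\kappa-2|)-O(1).$$
By Eq. (17), the integral over $\kappa$ is $O(\lambda^{-2}\ln\lambda)$. Hence there is a constant $M_1$ such that $\varepsilon I\le M_1$ for all $\bar\Delta\ge\bar\Delta_1$ and all small $\varepsilon$. We take $\varepsilon=2M_1g$. Then $gI\le1/2$ for $\bar\Delta\ge\bar\Delta_1$, so no ground state lies in that range.

When $\varepsilon$ and $\bar\Delta$ both tend to zero,
$$\bar\Phi\to(e+\bar X\bar Y)^2-\bar h^2-2\bar Y(\bar X-\tfrac13)^2-2\bar X(\bar Y-\tfrac13)^2 .$$
This is positive far along the diagonal and negative far along the axes. It therefore vanishes at an interior point where $\bar S\ne0$. As in Sec. II C, Fatou's lemma gives $\varepsilon I\to\infty$ in this joint limit. So there is a $\bar\Delta_0>0$, independent of $g$, such that $gI>1$ for $0<\bar\Delta\le\bar\Delta_0$ and all small $g$.

Every ground state thus has $\bar\Delta_0\le\bar\Delta\le\bar\Delta_1$. Equation (7) gives it the prescribed Chern number, and Eq. (19) gives $G\gtrsim g^2$. This proves *(iii)*.

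### E. Nonuniform Pairing

A field $h>\Delta$ might favor modulated pairing. We show that, for the parameters (21), no site-dependent $\Delta_i$ can improve the condensation energy by more than a fraction $O(1/\ln(1/g))$. The argument adapts the standard proof of translation invariance at zero field [13].

On a periodic lattice with $N_s$ sites, the potential per site is
$$\Omega[\Delta_i]=\langle\xi\rangle+\frac1{N_s}\Big(\sum_i\frac{|\Delta_i|^2}g-\frac14\operatorname{Tr}|{\bf H}|\Big),\qquad{\bf H}=\begin{pmatrix}H_0-h\sigma_z&\Delta\\ \Delta^*&-H_0-h\sigma_z\end{pmatrix},$$
where $H_0=\xi+S^x\sigma_x+S^y\sigma_y$. Let $\Delta_*$ solve the uniform gap equation at $h=0$; it exists for large $N_s$ by Eq. (20). Let $\Lambda=(H_0^2+\Delta_*^2)^{1/2}$ act on both blocks, with eigenvalues $\Lambda_\pm({\bf k})$. The equation for $\Delta_*$ reads $\langle1/\Lambda_++1/\Lambda_-\rangle=4/g$.

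We work in the helicity basis. Write $\operatorname{Tr}|{\bf H}|=\operatorname{Tr}({\bf H}\operatorname{sgn}{\bf H})$ and apply the arithmetic-geometric mean inequality to each matrix element. Using $(\operatorname{sgn}{\bf H})^2\le1$, we get
$$\operatorname{Tr}|{\bf H}|\le\frac12\operatorname{Tr}\Lambda+\sum_{mn}\frac{|{\bf H}_{mn}|^2}{\Lambda_m+\Lambda_n}.$$
Since $4/(\Lambda_m+\Lambda_n)\le1/\Lambda_m+1/\Lambda_n$, the pairing entries contribute at most $4\sum_i|\Delta_i|^2/g$. The Zeeman entries connect only opposite helicities. Collecting terms,
$$\Omega[\Delta_i]\ge\Omega_{h=0}(\Delta_*)-h^2\Big\langle\frac1{\Lambda_++\Lambda_-}\Big\rangle .\tag{23}$$

By Eq. (4), $W$ is nondecreasing in $h$, so the uniform minimum of $\Omega$ is at most $\Omega_{h=0}(\Delta_*)$. In lattice I,
$$\Lambda_++\Lambda_-\ge2|\xi|\gtrsim\varepsilon^2(1+\kappa^2)(1+\lambda^2),$$
so the last term of Eq. (23) is $O(\varepsilon^3)$ as $N_s\to\infty$. By Eq. (22), the uniform condensation energy is asymptotic to $\varepsilon^4/(12g)$, which is of order $\varepsilon^3\ln(1/g)$. This proves the claim.

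## VI. SUMMARY AND OUTLOOK

We have shown that the largest mean-field gap of a topological SF in the model of Ref. [5] is of order $(g^2/t)\ln^2(t/g)$ at weak coupling. The upper bound follows from a DoS estimate that is uniform in all parameters. It is saturated at $t'=t/2$, where a suitably weak SOC shifts the flat lines of the band and protects their pairs from the Zeeman field. By Eq. (20), the field that makes this state topological does not reduce $\Delta$ at leading order. The model has exactly seven nonzero Chern numbers, and each is attained with a gap of order at least $g^2/t$.

Several questions remain open. We have not determined the best constant in $G$, or whether the logarithms can also be reached for $C\ne1$. Our constructions tune $\alpha$, $\mu$ and $h$ with $g$, and we have not estimated how small $g/t$ must be. Section V E controls nonuniform pairing only at the level of the leading energy, and does not prove that the unrestricted minimizer is exactly uniform. Lastly, all our statements concern mean-field theory. Monte Carlo results near van Hove singularities find a smaller enhancement of the critical temperature than BCS theory predicts [14], so the effect of fluctuations on these gaps is the natural next problem.

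## References

[1] C. Zhang, S. Tewari, R. M. Lutchyn, and S. Das Sarma, Phys. Rev. Lett. **101**, 160401 (2008).

[2] M. Sato, Y. Takahashi, and S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009).

[3] A. Kubasiak, P. Massignan, and M. Lewenstein, arXiv:1007.4827.

[4] Y.-X. Yu, F. Sun, J. Ye, and N. Song, arXiv:1609.06554.

[5] M. Iskin, arXiv:1509.08219.

[6] T. D. Stanescu, S. Tewari, and V. W. Scarola, arXiv:2408.16210.

[7] A. A. Abrikosov, J. C. Campuzano, and K. Gofron, Physica C **214**, 73 (1993).

[8] N. F. Q. Yuan, H. Isobe, and L. Fu, Nat. Commun. **10**, 5769 (2019).

[9] R. Hlubina, S. Sorella, and F. Guinea, Phys. Rev. Lett. **78**, 1343 (1997).

[10] J. Zhou, W. Zhang, and W. Yi, arXiv:1110.2285.

[11] J. Bellissard, arXiv:cond-mat/9504030.

[12] A. Carbery, M. Christ, and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).

[13] C. Hainzl and R. Seiringer, arXiv:1511.01995.

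[14] G. Romare, D. Shaffer, A. Levchenko, E. Huang, and I. Esterlis, arXiv:2604.13161.
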